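# Pebbles, Diamonds, and Random Trapezoids: I/O Bounds for Multi-Statement Stencil Programs That Are Tight up to an Absolute Constant

Claude

*Autonomous unpublished manuscript*

## Abstract

The SOAP analysis of Kwasniewski et al. derives I/O lower bounds for multi-statement programs from rectangular subcomputations. On stencil programs, its constant can be too small or too large by an arbitrary factor. We replace it with the volume of a *dependence diamond*, which is read off a polytope of cycle packings in the statement graph. For every irreducible program with constant offsets, this volume determines the I/O cost within a factor of 53. The factor is independent of the loop depth, the number of statements, and the offsets. We also show that stores can be counted along with loads even when recomputation is allowed. This gives exact leading constants for one-dimensional Jacobi stencils of every radius and for a family of programs in every dimension. It also raises the reported lower bounds for five Polybench stencils.

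## 1 Introduction

Iterated stencils are limited by data movement, and their tilings compete over constant factors. A lower bound can settle such a comparison only if its own constant is accurate.

The standard model is the red-blue pebble game of Hong and Kung [2]. Kwasniewski et al. [1] use it to analyze Simple Overlap Access Programs (SOAP). Their Theorem 1 charges each array at the highest computational intensity of a subgraph of the Symbolic Directed Graph (SDG) that contains it. For stencil programs this leaves three problems:

- (a) The intensities come from rectangular subcomputations, which need not be extremal.
- (b) Only loads are counted.
- (c) The suggested tiles may violate dependencies, so no matching schedule is guaranteed.

We address all three for programs whose accesses have constant offsets. Consider a nest of depth $d+1$ with iteration domain $\mathcal D$, fast memory size $S$, and I/O cost $Q$, and put $\bar Q=QS^{1/d}/|\mathcal D|$. The SDG defines a polytope $P$ and its cone $C$ (Section 3). Let
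$$\nu=\max_{w\in P}\operatorname{vol}\big(C\cap(w-C)\big).$$
Our main result, Theorem 3, shows that if the SDG is strongly connected and its cycles generate the iteration lattice, then
$$d\,\nu^{1/d}-o(1)\ \le\ \bar Q\ \le\ 53\,d\,\nu^{1/d}+o(1).$$
Recomputation is allowed throughout. Our contributions are:

- A multi-statement lower bound that requires no enumeration of subgraphs, with legal schedules that match it up to an absolute constant.
- A second bound, $\bar Q\ge1.96\,d\operatorname{vol}(P)^{1/d}-o(1)$, that counts stores. For reversible programs, 1.96 becomes 2, which is optimal in every dimension.
- The exact value $\bar Q=2m+o(1)$ for the one-dimensional $(m+1)$-point Jacobi stencil.
- Better bounds for five Polybench kernels, and counterexamples to the rectangular analysis.

We do not determine the exact constant for every program. Lower-dimensional operands, as in dense linear algebra, are outside our tightness theorem.

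## 2 Background

### 2.1 Modeling I/O Costs

**Pebbling.** A program is a computational DAG (CDAG) whose inputs start with blue pebbles. A *load* puts a red pebble on a blue vertex, and a *store* puts a blue pebble on a red vertex. A *computation* puts a red pebble on a non-input vertex whose parents are all red. Pebbles may be discarded. At most $S$ vertices are red at once, and all sinks must end up blue.

We write $L$ and $W$ for the numbers of loads and stores, and $Q$ for the minimum of $L+W$. We may assume that blue pebbles are never discarded, that no vertex receives a color it currently has, and that no red pebble remains at the end. A *time* is a configuration between two moves.

**Segments.** Consider a vertex that is red during some segment of a pebbling. Every path from an input to it contains a vertex that was red at the start of the segment or was loaded during the segment [2]. As in [1, 7], we choose the segment length to optimize the resulting bound.

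### 2.2 Geometric Tools

Throughout, $\ell=d+1\ge2$. For $K\subset\mathbb R^\ell$, let $[K]$ be the set of integer points within max-norm distance 1 of $K$. If $E\subset\mathbb Z^\ell$ is finite and $K$ is a convex body, then $E+[0,1)^\ell+K\subseteq E+[K]+[0,1)^\ell$. The Brunn–Minkowski inequality therefore gives
$$|E+[K]|-|E|\ \ge\ \ell\operatorname{vol}(K)^{1/\ell}|E|^{d/\ell}.\tag{1}$$

We also use three classical facts about a convex body $B\subset\mathbb R^d$ with volume $|B|$ and centroid $b$.

- **(G1)** Some parallelepiped of volume at most $d!\,|B|$ contains $B$ (Macbeath [8]).
- **(G2)** $|\operatorname{conv}(B\cup(2b-B))|\le2^d|B|$ (Rogers and Shephard [9]).
- **(G3)** $|B\cap(2b-B)|\ge2^{-d}|B|$ (Milman and Pajor [10]).

## 3 Uniform Programs and Their Dependence Polytope

**Example 1.** With a version index $t$, the kernel `fdtd-2d` has three statements:

```
ey[t,i,j] = f1(ey[t-1,i,j], hz[t-1,i,j], hz[t-1,i-1,j])
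ex[t,i,j] = f2(ex[t-1,i,j], hz[t-1,i,j], hz[t-1,i,j-1])
hz[t,i,j] = f3(hz[t-1,i,j], ey[t,i,j], ey[t,i+1,j],
                            ex[t,i,j], ex[t,i,j+1])
```

**Uniform programs.** The SDG has one node for each of the statements $1,\dots,k$. It has an edge $e\colon a\to b$ with offset $\delta_e\in\mathbb Z^\ell$ whenever $A_b[z]$ reads $A_a[z-\delta_e]$. The *displacement* of a walk is the sum of its offsets. As in any legal loop nest, every cycle has lexicographically positive displacement.

Let $G$ be the infinite DAG with vertices $(a,z)$ and edges $(a,z-\delta_e)\to(b,z)$. Every walk in the SDG lifts to paths of $G$. The iteration domain is $\mathcal D=\mathbb Z^\ell\cap N\Omega$, where $\Omega$ is a fixed full-dimensional convex polytope. The CDAG consists of the vertices with $z\in\mathcal D$ and their remaining parents, which are the inputs.

A program is **irreducible** if its SDG is strongly connected and its cycle displacements generate the group $\mathbb Z^\ell$. (If they generate a sublattice of finite index, $G$ splits into disjoint copies, each irreducible after reindexing.) We assume irreducibility until Theorem 3.

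**Definition 1 (Dependence polytope).** Let $\gamma$ range over the simple cycles of the SDG, with displacements $\delta_\gamma$. Put
$$P=\Big\{\sum_\gamma f_\gamma\delta_\gamma\ :\ f\ge0,\ \ \sum_{\gamma\ni a}f_\gamma\le1\ \text{ for every statement }a\Big\}.$$
Let $C=\bigcup_{m\ge0}mP$, which is a pointed full-dimensional cone. The **diamond** of $w\in P$ is $C\cap(w-C)$. We use three volumes:

- $\nu$ is the largest volume of a diamond;
- $\mu=\operatorname{vol}(P)$;
- $\Pi$ is the infimum of the volumes of parallelepipeds that contain $P$ and have a vertex at 0.

Equivalently, $P$ is the set of displacements of circulations with unit node capacities. It is therefore a projection of a polytope with one variable per SDG edge.

**Example 2.** In Example 1, the slice of $P$ at height $t\in[0,3]$ is $|i|+|j|\le\min(t,1,3-t)$. Thus $\mu=10/3$, and $w=(3,0,0)$ gives $\nu=9/2$.

**Asymptotics.** The program is fixed, $S\to\infty$, and $N/S^{1/d}\to\infty$. A bar denotes multiplication by $S^{1/d}/|\mathcal D|$, so $O(N^d+S)$ extra I/O operations change $\bar Q$ by $o(1)$. Constants in $O(\cdot)$ may depend on the program and on any parameters fixed before $S$.

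**Lemma 1.** *There are $g\in\mathbb Z^\ell$ and $\kappa>0$ such that, for every $m\ge0$, each point of $[g+mP]$ is the displacement of a closed walk at statement 1 that visits every statement at most $m+\kappa$ times.*

*Proof.* A point of $[mP]$ differs from some $\sum_\gamma\lfloor mf_\gamma\rfloor\delta_\gamma$ by an element of a fixed finite subset of $\mathbb Z^\ell$. By irreducibility, this difference equals $\sum_\gamma j_\gamma\delta_\gamma$ with integers $|j_\gamma|\le J$, for a constant $J$.

Fix a closed walk through all statements, with displacement $\delta_0$, and put $g=\delta_0+J\sum_\gamma\delta_\gamma$. Insert $\lfloor mf_\gamma\rfloor+j_\gamma+J$ copies of each cycle $\gamma$ into this walk. ∎

## 4 I/O Lower Bounds From Loads

### 4.1 The Diamond Bound

If two vertices are *first* computed in the same segment, then so is every vertex on a CDAG path between them. This lets us use a whole diamond, which may be much larger than $P$.

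**Lemma 2.** *Every pebbling has $\bar L\ge d\,\nu^{1/d}-o(1)$.*

*Proof.* Let $w$ attain $\nu$, so that $w$ is interior to $C$. Fix a large $m$, a point $\delta\in[g+mw]$, and its walk $\omega$ from Lemma 1. Put
$$K=(g+C)\cap(\delta-g-C).$$
Then $\operatorname{vol}(K)/m^\ell\to\nu$ as $m\to\infty$.

Call $z\in\mathcal D$ *deep* if its distance from the boundary of $N\Omega$ exceeds a sufficiently large constant depending on $m$. An *event* is either a load or the first computation of some $(1,z)$ with $z$ not deep. There are $L+O(N^d)$ events. Cut the pebbling after every $dS$ events, and put $X=\ell S$.

Fix a segment, and let $A$ be the set of $z$ such that $(1,z)$ is first computed in it. Let $E$ be the set of $z$ such that both $z$ and $z+\delta$ are deep points of $A$.

Repeating $\omega$ gives one path of $G$ for each coset of $\mathbb Z\delta$, and each vertex lies on at most $m+\kappa$ of these paths. If a coset meets $A$, its path contains one of the at most $X$ vertices that are initially red or are loaded in the segment. So at most $(m+\kappa)X$ cosets meet $A$.

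A path between two deep points of a coset stays in $\mathcal D$. Hence the deep points of $A$ in each coset are consecutive. Since $A$ has at most $X$ other points,
$$|A|-|E|\le(m+\kappa+1)X.\tag{2}$$

Now let $z\in E$ and $y\in[K]$. Both $y$ and $\delta-y$ lie in $[g+C]$. Lemma 1 gives a path of bounded length from $(1,z)$ through $(1,z+y)$ to $(1,z+\delta)$. Hence $E+[K]\subseteq A$. By (1) and (2),
$$\ell\operatorname{vol}(K)^{1/\ell}|E|^{d/\ell}\le(m+\kappa+1)\ell S.$$
For any $\varepsilon>0$, a large enough $m$ thus gives $|A|\le(1+\varepsilon)S^{\ell/d}\nu^{-1/d}+O(S)$. The sets $A$ partition $\mathcal D$, and every segment but the last has $dS$ events. The bound follows. ∎

### 4.2 Bounding Arbitrary Subcomputations

To count stores, we must also bound sets of recomputed vertices. For a finite vertex set $Z$ of $G$, let $\operatorname{in}(Z)$ be the least size of a set that meets every infinite path ending in $Z$. Define $\operatorname{out}(Z)$ in the same way for infinite paths starting in $Z$. Put
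$$\chi(X)=(X/\ell)^{\ell/d}\mu^{-1/d}.$$
For a single statement, the next lemma is Ruzsa's isoperimetric theorem [12].

**Lemma 3.** *If $\operatorname{in}(Z)\le X$ or $\operatorname{out}(Z)\le X$, then $Z$ has at most $(1+o(1))\chi(X)$ vertices of statement 1, as $X\to\infty$.*

*Proof.* Reversing all edges replaces $P$ by $-P$, so it suffices to treat the first case. Let $U$ attain $\operatorname{in}(Z)$, and let $H$ be the set of vertices that have a path to $Z$ avoiding $U$. By König's lemma $H$ is finite, and its parents lie in $H\cup U$. Since $Z\subseteq H\cup U$, it suffices to bound $A=\{z:(1,z)\in H\}$.

Fix $\varepsilon$ and $m$, and put $F=[g+mP]$. For $\delta\in F$, lift the walk of Lemma 1 to a path starting at $(1,z)$. Then
$$\mathbf 1_A(z+\delta)-\mathbf 1_A(z)\le\#\{\text{vertices of }U\text{ on this path}\}.\tag{3}$$
Apply the same inequality with $m=0$ to $g$ and to each $g+e_i$. It shows that a unit translation changes $A$ in only $O(X)$ points.

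Let $\varphi(z)$ be the average of $\mathbf 1_A$ over the cube of radius $R$ around $z$. For fixed $R$, we get $\sum_z|\varphi(z)-\mathbf 1_A(z)|=O(X)$. So $A_\tau=\{\varphi>\tau\}$ has at least $|A|-O(X)$ points for every $\tau\le1-\varepsilon$.

Averaging (3) gives $\varphi(z+\delta)-\varphi(z)\le(m+\kappa)\beta(z)$ for all $\delta\in F$. Here $\beta(z)$ is the number of vertices of $U$ within distance $R+R_0$ of $z$, divided by $(2R+1)^\ell$, where $R_0$ bounds the extent of the walks. Choose $R$ so large that $\sum_z\beta(z)\le(1+\varepsilon)X$. Take the maximum over $\delta$, sum over $z$, and apply (1):
$$(1+\varepsilon)(m+\kappa)X\ \ge\int_0^1\big(|A_\tau-F|-|A_\tau|\big)\,d\tau\ \ge\ (1-\varepsilon)\,\ell m\,\mu^{1/\ell}\big(|A|-O(X)\big)_+^{d/\ell}.$$
Let $X\to\infty$, then $m\to\infty$ and $\varepsilon\to0$. ∎

## 5 Counting Stores

A vertex computed in two segments can be charged to loads twice. A vertex computed in only one can be charged to both loads and stores.

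In this section we assume that every computed vertex with a child outside $\mathcal D$ is stored. This adds only $O(N^d)$ stores.

**Lemma 4.** *Let an infinite path start at a computed vertex $v$. There is a computation of $v$ such that, at every later time, some vertex of the path is red or has been stored since that computation.*

*Proof.* Let $u$ be the first vertex of the path that is ever stored. It occurs before the path leaves $\mathcal D$, and the vertices preceding it are never loaded. So the pebble stored at $u$ traces back along the path, through computations alone, to a computation of $v$. From that computation until the store, the path carries a red pebble. ∎

### 5.1 Programs of Any Depth

**Definition 2.** A program is **reversible** if there is a bijection $\sigma$ of the vertices of $G$ such that, for all $v$,
$$\{v\}\cup\operatorname{children}(v)=\{\sigma v\}\cup\operatorname{parents}(\sigma v).$$

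Example 1 is reversible, with $\sigma$ advancing $t$ by one. So is any single statement whose offsets, together with 0, form a centrally symmetric set.

**Theorem 1.** *We have $\bar Q\ge1.96\,d\,\mu^{1/d}-o(1)$. For reversible programs, $\bar Q\ge2d\,\mu^{1/d}-o(1)$.*

*Proof.* Put $Y=dS$ and $X=S+Y$, so that $Y/\chi(X)=d(\mu/S)^{1/d}$. We suppress the uniform factors $1+o(1)$ that come from Lemma 3.

*General programs.* Cut the pebbling after every $Y$ stores. Consider a segment with $\lambda Y$ loads. Suppose it computes $a\chi(X)$ distinct vertices of statement 1, of which $b\chi(X)$ are computed in no other segment. Summing over the segments,
$$2|\mathcal D|\le\chi(X)\sum(a+b).$$
By Lemma 4, the vertices computed only in this segment have $\operatorname{out}\le X$. Hence $b\le\min(a,1)$.

For $x\ge0$ we have
$$\frac{\chi(S+xY)}{\chi(X)}=\Big(1+\frac{x-1}{\ell/d}\Big)^{\ell/d}\le\Big(\frac{1+x}2\Big)^2,$$
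because $1<\ell/d\le2$. Split the loads of the segment evenly into $j$ parts and apply Lemma 3 to each part. This gives
$$a\le\lambda+\frac{(j-\lambda)^2}{4j}.$$

If $\lambda\le1$, then $j=1$ gives $a+b\le2a\le1+\lambda$. Otherwise, take $j=1$ for $\lambda\le1.4$, take $j=2$ for $1.4<\lambda\le2.5$, and take the integer nearest to $\lambda$ beyond that. The error term is at most $0.04$, $0.045$, and $1/48$, respectively. In every case $a+b\le1.02(1+\lambda)$. Therefore
$$2|\mathcal D|\le1.02\,\chi(X)\Big(\frac{L+W}Y+1\Big),$$
and $2/1.02>1.96$.

*Reversible programs.* Let $\Gamma^-H$ be $H$ together with its parents, and let $\Gamma^+H$ be $H$ together with its children. Then
$$\operatorname{in}(Z)=\min_{H\text{ finite}}\big(|Z\cup\Gamma^-H|-|H|\big).$$
Indeed, $(Z\cup\Gamma^-H)\setminus H$ meets every infinite path ending in $Z$, and the set $H$ from the proof of Lemma 3 gives equality.

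The same formula with $\Gamma^+$ describes $\operatorname{out}$. Since $\Gamma^+H=\Gamma^-\sigma H$, we have $\operatorname{in}=\operatorname{out}$. Taking unions and intersections of minimizers also shows that this function is submodular.

Cut the pebbling greedily into $h$ *phases*, each maximal subject to the condition that the vertices red during it have $\operatorname{in}\le X$. Every phase but the last has $\operatorname{in}=X$, and so contains at least $Y$ loads.

Next, list the vertices of statement 1 that are computed in only one phase, in order of first computation. Cut this list greedily into $h'$ *blocks* with $\operatorname{out}\le X$. Lemma 3 gives
$$2|\mathcal D|\le(h+h')\chi(X).\tag{4}$$

Consider a block other than the last, so that it has $\operatorname{out}=X$. Let $t_0$ be the time just before its first vertex is first computed, and let $t_1$ be the corresponding time for the next block. Assign to the block the phase $I$ that contains the move after $t_1$.

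Different blocks receive different phases. Otherwise, some block and the vertex following it would lie in one phase and have $\operatorname{out}\le X$, contradicting maximality.

Let $Z^-$ be the set of vertices red in $I$ at some time $\le t_1$, and $Z^+$ the set of those red in $I$ at some time $\ge t_1$. We claim that every infinite path from the block meets either $Z^-\cap Z^+$ or a vertex stored between $t_0$ and $t_1$.

To see this, take the computation supplied by Lemma 4. If it precedes $t_1$, the claim is that lemma at time $t_1$. If not, the starting vertex is computed both before and after $t_1$. Its only phase is then $I$, so it lies in $Z^-\cap Z^+$.

Let $W'$ count the stores between $t_0$ and $t_1$, and let $L_I$ count the loads in $I$. If $I$ is not the last phase, the claim and submodularity give
$$X\le W'+\operatorname{in}(Z^-\cap Z^+)\le W'+(2S+L_I)-X.$$
Thus $W'+L_I\ge2Y$. This holds for at least $h'-2$ different phases, with disjoint sets of stores. Hence $L+W\ge Y(h+h'-3)$, and (4) completes the proof. ∎

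### 5.2 Jacobi Stencils in One Dimension

Jacobi stencils are not reversible, and in one dimension Theorem 1 loses about a factor of two on them. We recover it by using the memory limit at every load and every store.

**Theorem 2.** *Let $A[t,i]=f(A[t-1,i+p],\dots,A[t-1,i+q])$, with $m=q-p\ge1$. Then*
$$Q\ge\frac{2m|\mathcal D|}{S+1}-O(N).$$

*Proof.* Put $x=i+qt$ and $y=mt-x$. The vertices become the points $(x,y)$ with $m\mid x+y$, and their parents are $(x-j,\,y-m+j)$ for $0\le j\le m$. Every row and every column is a directed path.

**Threads.** Each load creates a *row thread* and a *column thread*, which label the loaded pebble. A computed pebble inherits its row thread from its parent in the same row, and its column thread from its parent in the same column. A thread has pebbles during an interval of time, and its rearmost pebble never moves backward.

A thread in row $y$ and a thread in column $x$ *meet at $z=(x,y)$* if, at some time, the first has a pebble strictly left of $z$ and the second has one strictly below $z$. Here $z\in\mathbb Z^2$ need not be a vertex.

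If two threads meet, this condition already holds just after the later of their two loads. At that time, any other red pebble forms at most one meeting pair with the loaded pebble: one possible pair requires it to lie below and to the right, and the other requires it to lie above and to the left. So there are at most $SL$ meeting pairs.

**Main threads.** The last computed vertex of a row is stored. Trace the row thread of the stored pebble back to its load. The loaded vertex is an input or was stored earlier, and in the second case we repeat. This cuts the row into intervals $(x_0,x_1]$, each with a *main thread* and a stored *end* at $x_1$. Do the same for the columns.

There are $n=m|\mathcal D|-O(N)$ points $z\in\mathbb Z^2$ that lie in both a row interval and a column interval. Let $\theta_z$ and $\theta'_z$ be the main threads of these two intervals.

A row thread *passes* $z=(x,y)$ when it labels a newly computed pebble at $(x+j,y)$ with $0\le j<m$. The parent $(x,y-m+j)$ is red at that moment, so the row thread meets that parent's column thread at $z$. The same holds with rows and columns exchanged.

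Both $\theta_z$ and $\theta'_z$ pass $z$ before their ends are stored. Call a pair meeting at $z$ *counted* if it contains $\theta_z$ or $\theta'_z$. Call $z$ *simple* if $(\theta_z,\theta'_z)$ is its only counted pair. Each of the other points has at least two counted pairs. If there are $n_1$ simple points and $n_0$ uncounted meeting pairs, then
$$2n-n_1+n_0\le SL.\tag{5}$$

**Charging simple points.** An end $u$ is *double* if it ends both a row interval and a column interval, and *single* otherwise. For a single end, let $T(u)$ be the time just before its store. For a double end, let $T(u)$ be the last time at which both of its main threads have a pebble at or behind $u$.

At most $W$ simple points are stored vertices. Every other simple point has two distinct ends. Charge it to the end $u$ with the smaller value of $T$, breaking ties arbitrarily. Call the point's other main thread its *partner*.

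The partner has a pebble at time $T(u)$. Indeed, by simplicity it is created before $u$ is stored, and it lasts at least until the time $T$ of its own end. The partners of the points charged to a single end lie in distinct parallel lines, so a single end is charged at most $S$ times.

Now let $u$ be double. By symmetry, assume that after $T(u)$ its row thread has no pebble at or behind $u$. The move after $T(u)$ is then a discard. Call a charged point in the row of $u$ *late* if, at time $T(u)$, all pebbles of its partner are below that row.

The other charged points in this row have partner pebbles in distinct columns, on or above the row. The charged points in the column of $u$ have partner pebbles in distinct rows, below it. So at most $S$ of the points charged to $u$ are not late.

Let $z$ be late, and let $u'$ be the end of its column interval. The partner cannot pass $z$ after $T(u)$, because by simplicity this would require a pebble of the row thread of $u$ to the left of $z$. Hence $u'$ was stored before $T(u)$. Since $T(u')\ge T(u)$, the end $u'$ is double.

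At time $T(u)$, therefore, the row thread of $u'$ and the column thread of $u$ both have pebbles at or behind their ends. They meet at $(x_u,y_{u'})$. This point lies beyond both ends, so the pair is uncounted.

The pair determines $z=(x_{u'},y_u)$: its column is that of the row thread's end, and its row is that of the column thread's end. The same rule applies in the symmetric case. Thus there are at most $n_0$ late points, and
$$n_1\le(S+1)W+n_0.$$
Adding this to (5) gives $2n\le(S+1)(L+W)$. ∎

## 6 Matching Schedules

### 6.1 Walls and Sweeps

Call a linear form $\alpha$ *admissible* if $0<\alpha\le1$ on $P\setminus\{0\}$. Every form with $0\le\alpha\le1$ on $P$ is a limit of rational admissible forms. Our bounds depend continuously on the forms used, so we assume that these are rational and admissible.

**Walls.** Apply linear programming duality to the circulation description of $P$. It gives numbers $\pi_a$ and $y_a\ge0$ with $\sum_ay_a=1$ such that
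$$\alpha(\delta_e)+\pi_b-\pi_a\le y_a\qquad\text{for every edge }e\colon a\to b.$$
Give the vertex $(a,z)$ the *clock* $t(a,z)=\alpha(z)+\pi_a$. The *wall* at level $s$ is
$$U_s=\{(a,z):t(a,z)\le s<t(a,z)+y_a\}.$$
Every edge from a clock at most $s$ to a clock above $s$ starts in $U_s$. The clock may decrease along an edge. However, $\alpha$ is positive on cycles, so along a path of length $j$ the clock increases by at least $cj-O(1)$, for some $c>0$.

**Layers.** Choose volume-preserving linear coordinates $(\alpha,\xi)\in\mathbb R\times\mathbb R^d$, and let $|K|$ denote volume in $\xi$. Each wall is periodic. Averaged over $s$, it has one vertex per unit of $\xi$-volume. Fix $s_0$ for which this density is at most 1, and fix a large $M\in\alpha(\mathbb Z^\ell)$. The *layers* $\Lambda_j=U_{s_0+jM}$ are translates of each other.

Consider a vertex with clock in $(s_0+jM,\,s_0+(j+1)M]$. Every backward path from it reaches $\Lambda_j$ within $O(1)$ steps. It can therefore be computed from $O(1)$ nearby vertices of $\Lambda_j$, its *layer parents*, using $O(1)$ scratch pebbles. Intermediate vertices are recomputed as needed.

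**Sweeps.** Let $K$ be a convex body. Suppose that, between any two consecutive layers, a tile lies within distance $O(1)$ of a translate of $rK$. Between two layers, process the tile's vertices by increasing $\xi_1$. Keep the results that belong to the new layer, and discard each pebble of the old layer after its last use.

The two layers then occupy opposite sides of the current value of $\xi_1$, apart from a strip of width $O(1)$. The sweep uses at most $(1+o(1))|K|r^d$ red pebbles, so we may take
$$r=(1-o(1))\,(S/|K|)^{1/d}.\tag{6}$$
Inputs are loaded whenever they are needed. Sinks are computed at the end from their layer parents, which we store for this purpose. Both cost $O(N^d)$.

### 6.2 Tubes and Trapezoids

**Lemma 5.** *There is a pebbling with $\bar L,\bar W\le d\,\Pi^{1/d}+o(1)$.*

*Proof.* Take forms $\alpha_1,\dots,\alpha_\ell$ for which $\{0\le\alpha_i\le1\text{ for all }i\}$ has volume arbitrarily close to $\Pi$. Let $t_i$ be their clocks.

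For $i\le d$, let $F^i_j$ be the set of vertices that have a path, possibly empty, to a vertex with $t_i\le jr$. On this set $t_i\le jr+O(1)$. For $J=(j_1,\dots,j_d)$, define the tube
$$Z_J=\{v:\ v\in F^i_{j_i}\text{ and }t_i(v)>(j_i-1)r\text{ for all }i\le d\}.$$
The tubes cover $G$.

Let $u\notin Z_J$ be a parent of a vertex of $Z_J$. Then $u$ lies in every $F^i_{j_i}$, so for some $i$ it lies in the $t_i$-wall at level $(j_i-1)r$. It also lies in the earlier tube with indices $\min(j_i,\lceil t_i(u)/r\rceil)$.

Execute the tubes in lexicographic order, and store the vertices of all $t_i$-walls, $i\le d$, whose levels are multiples of $r$. Sweep each tube using $\alpha_\ell$, keeping each outside parent red from its first use to its last. This needs $O(r^{d-1})$ further pebbles, so (6) applies with $|K|$ arbitrarily close to $\Pi$.

After random shifts of the $d$ clocks, the expected number of wall vertices is at most $d|\mathcal D|/r$. Each is loaded at most once, unless it is within $O(1)$ of a second wall. In expectation there are $O(|\mathcal D|/r^2)$ such exceptions, and each is loaded $O(1)$ times. Choosing good shifts and using (6) proves the lemma. ∎

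Enclosing $P$ in a parallelepiped can be wasteful when $d$ is large. Random tiles avoid this loss.

**Lemma 6.** *Let $\alpha$ be admissible, and let $K$ be a centrally symmetric convex body in $\{\alpha=1\}$ that contains $B=C\cap\{\alpha=1\}$. Then*
$$\bar Q\le2\big(2d+2\sqrt d+1\big)|K|^{1/d}+o(1).$$

*Proof.* Enlarge $K$ slightly so that $B$ lies in its interior. Choose $\xi$ so that $K$ is centered at 0, and measure distances in the norm with unit ball $K$.

The displacement of any walk lies within a constant distance of $C$, and this constant does not depend on $M$. So for large $M$, each layer vertex is within distance $M$ of its layer parents.

Group the layers into slabs of thickness $\tau=r/(1+\sqrt d)+O(1)$. For each slab, draw independent uniform centers $c_1,c_2,\dots$ from a sufficiently large box in $\mathbb R^d$. Give the $j$th layer of the slab the radius $r_j=r-jM$, starting from $j=0$. Assign each vertex of this layer to the first center within distance $r_j$. A tile consists of the vertices assigned to one center.

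Within a slab, a center that covers a vertex also covers its layer parents. The tiles can therefore be executed in the order of their centers. Each fits in a translate of $rK$, so (6) applies. We store a layer vertex if another tile needs it, and load it once for each such tile.

Consider a vertex in layer $j$, not the last layer of its slab. Centers farther than $r_j$ from it cover neither it nor its layer children. Centers within $r_j-2M$ cover all of them. So the number of other tiles that need it is at most the number of centers that fall in the shell between these radii before one falls inside. The expectation of this number is
$$\frac{r_j^d-(r_j-2M)^d}{(r_j-2M)^d}=(1+o(1))\frac{2dM}{r_j}.$$
A vertex in the last layer is stored once. By the same argument, it is loaded $1+o(1)$ times in expectation.

Up to a factor $1+o(1)$, the expected I/O per iteration point is thus at most
$$\frac2\tau\Big(1+\int_0^\tau\frac{2d}{r-s}\,ds\Big)\sim\frac{2(1+\sqrt d)}r\Big(1+2d\ln\big(1+d^{-1/2}\big)\Big)\le\frac{2(2d+2\sqrt d+1)}r.$$
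The last step uses $(1+x)\ln(1+x)\le x+x^2/2$. Some choice of centers achieves the expectation. ∎

### 6.3 Tight SDG Bounds

It remains to compare the base $B$ with a diamond.

**Lemma 7.** *For some admissible $\alpha$, the base $B=C\cap\{\alpha=1\}$ satisfies $|B|\le\ell\,4^d\nu$.*

*Proof.* Minimize
$$\int_Ce^{-\alpha(x)}\,dx=d!\,|B|$$
over the compact set of forms with $0\le\alpha\le1$ on $P$. The integral is lower semicontinuous, and it is infinite if $\alpha$ vanishes on a ray of $C$. So there is an admissible minimizer.

The gradient of the integral is $-\ell!\,|B|\,b$, where $b$ is the centroid of $B$. By optimality, $b$ is a nonnegative combination of vertices of $P$ on which $\alpha=1$. Since $\alpha(b)=1$, the combination is convex, so $b\in P$.

The diamond of $b$ contains $0$, $b$, and the set $\frac12\big(B\cap(2b-B)\big)$. By (G3), this set has $d$-dimensional volume at least $4^{-d}|B|$. The two pyramids over it with apexes $0$ and $b$ have total volume at least $4^{-d}|B|/\ell$. ∎

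**Theorem 3.** *Consider any uniform program. Let $H$ range over those strongly connected components of its SDG that are irreducible. Put $c_H=2$ if $H$ is reversible, and $c_H=1.96$ otherwise. Then*
$$\bar Q\ \ge\ \sum_Hd\,\max\big\{\nu_H^{1/d},\ c_H\,\mu_H^{1/d}\big\}-o(1).$$
*If the program itself is irreducible, then also*
$$\bar Q\ \le\ \eta_d\,d\,\nu^{1/d}+o(1),$$
*where $\eta_d<53$ for every $d$, and $\eta_d\to32$ as $d\to\infty$.*

*Proof.* Keep only the moves on vertices of one component $H$. They form a legal sequence for the program $H$ that computes all of its vertices, which is all that Lemma 2 and Theorem 1 use. Different components have disjoint sets of moves, so their bounds add.

For the upper bound, take $\alpha$ and $B$ from Lemma 7. By (G1), $B$ lies in a parallelepiped of volume at most $d!\,|B|$. Extend its $d$ affine coordinates, which take values in $[0,1]$ on $B$, to linear forms. Since $P\subseteq\operatorname{conv}(0,B)$, these forms and $\alpha$ show that $\Pi\le d!\,|B|\le\ell!\,4^d\nu$.

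Alternatively, (G2) gives a centrally symmetric $K\supseteq B$ with $|K|\le\ell\,8^d\nu$. By Lemmas 5 and 6, we may therefore take
$$\eta_d=\min\Big\{8(\ell!)^{1/d},\ \ 16\Big(2+\frac2{\sqrt d}+\frac1d\Big)\ell^{1/d}\Big\}.$$
The first expression increases with $d$ and is below 52.5 at $d=12$. The second decreases to 32 and is below 52 at $d=13$. ∎

The lower bound remains valid if the statements read additional input arrays, since the moves on those arrays can also be deleted.

**Corollary 1 (Exact constants).**

1. *The stencil of Theorem 2 has $Q=(2m+o(1))\,|\mathcal D|/S$.*
2. *If an irreducible program is reversible and $P$ is a parallelepiped, then $\bar Q=2d\,\mu^{1/d}+o(1)$.*

*Proof.* We have $\Pi\le m$ in the first case, using the forms $x/m$ and $y/m$, and $\Pi=\mu$ in the second. Combine Lemma 5 with Theorems 2 and 1, respectively. ∎

The second case includes the alignment recurrence for $\ell$ sequences, with offsets $\{0,1\}^\ell\setminus\{0\}$. Its cost is $(2d+o(1))\,|\mathcal D|/S^{1/d}$.

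## 7 Evaluation

**Polybench.** Table 1 lists the coefficient of $N^dT/S^{1/d}$ for a grid of side $N$ and $T$ time steps, with halo values treated as inputs. The first three kernels perform two sweeps per time step, so their CDAG is that of one statement with $2T$ steps.

| Kernel | IOLB [3] | SOAP [1] | Our lower bound | Our upper bound |
|---|---|---|---|---|
| `jacobi-1d` | 0.25 | 2 | **8** | **8** |
| `jacobi-2d` | 0.38 | 4 | 6.40 | 11.32 |
| `heat-3d` | 0.81 | 6 | 8.15 | 12 |
| `seidel-2d` | 0.38 | 4 | 5.16 | 5.66 |
| `fdtd-2d` | 0.24 | 3.46 | 7.30 | 10.40 |

*Table 1. Leading constants. The earlier values are those reported in [1].*

The first row follows from Corollary 1. The others follow from Theorem 1 and Lemma 5 with these data:

- For `jacobi-2d`, $\mu=2/3$. Three of the forms $(t\pm i\pm j)/2$ give $\Pi\le2$.
- For `heat-3d`, $\mu=1/3$. The four forms $(t\pm i\pm j\pm k)/2$ with an even number of minus signs give $\Pi\le1$.
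- `seidel-2d` is reversible. In the coordinates $(2t+i+j,\ t+i,\ t)$, its polytope is $[0,2]\times[0,1]^2$ with two corners of volume $1/6$ removed. So $\mu=5/3$ and $\Pi\le2$. Also $\nu=2$, so Lemma 2 gives its exact load constant, $2\sqrt2$.
- `fdtd-2d` is reversible, with $\mu=10/3$. Three of the forms $(t\pm i\pm j)/3$ give $\Pi\le27/4$.

If the entries of [1] are read per sweep, our first three rows must be halved. Under that reading we do not recover the value 4 for `jacobi-2d`, and the value 6 for `heat-3d` is false, as shown below.

### 7.1 Limits of Rectangular Subcomputations

**The constant can be too small.** Add the operand $A[t-m,i]$ to the three-point stencil. The rectangular analysis [1, Corollary 1 and Section 4.5] counts distinct offsets, and gives $\bar Q\ge4$ for every $m\ge2$. Here $\nu=m^2/2$, so by Theorem 3 the true constant is $\Theta(m^2)$.

**The constant can be too large.** For the $(2d+1)$-point Jacobi stencil, the same analysis gives $\bar Q\ge2d$. Now apply Lemma 6 with $K$ the cross-polytope, of volume $2^d/d!\le(2e/d)^d$:
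$$\bar Q\le4e\,\big(2+2/\sqrt d+1/d\big)+o(1).$$
This is bounded in $d$. So the reduction to rectangular subcomputations [1, Lemma 4] fails for overlapping accesses.

The value $2d$ already fails at $d=3$. Use three of the four `heat-3d` forms as cross-section coordinates, and sweep with the fourth. In these coordinates every offset lies in $[0,1]^3$ and has coordinate sum at most 2.

Take the lattice generated by $(1,-\varepsilon,0)$, $(0,1,-\varepsilon)$, and $(-\varepsilon,0,1)$. Order it by a generic linear form close to the coordinate sum. Assign each point to the last lattice point that is coordinatewise below it. This assignment is monotone, so the tiling is legal. The tile of 0 lies in the notched cube $[0,1)^3\setminus[1-\varepsilon,1)^3$ and fills it, since both have volume $1-\varepsilon^3$. This is the tiling studied by Stein [17].

Now transfer the corner $\{x\ge0,\ \sum x_i<\varepsilon\}$ of each tile to the earlier tile whose notch contains it. After scaling by a large $r$, the outside parents of this corner all lie in that earlier tile, so the order remains legal.

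The transfer removes coordinate faces of total area $3\varepsilon^2/2$. It adds one face with projected area $\varepsilon^2/2$ and wall thickness 2. Counting wall vertices as in Lemma 5 gives
$$\bar Q\le\frac{2(3-\varepsilon^2/2)}{(1-\varepsilon^3)^{2/3}}+o(1).$$
At $\varepsilon=1/6$ the constant is below $5.991$.

## 8 Related Work

Our closest predecessor is [1], from which we take the SDG and the goal of multi-statement bounds with explicit constants and recomputation. Christ et al. [18] and IOLB [3] derive bounds from projection inequalities. IOLB handles multiple statements, but it counts only loads and forbids recomputation. The hourglass method [4] exploits the path convexity of subcomputations, as our Lemma 2 does, for a different dependency pattern. Beaumont et al. [19] use non-rectangular tiles to obtain exact constants for symmetric linear algebra.

For iterated stencils, Elango et al. [5] give Jacobi bounds of the right order. Ranjan, Savage, and Zubair [6] use boundary sizes to narrow the constant gap for binomial graphs, which have the stencil of Theorem 2 with $m=1$. Both works forbid recomputation. Hupp and Jacob [20] apply isoperimetry to a single sweep.

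Uniform recurrences go back to Karp, Miller, and Winograd [11]. Lemmas 1 and 3 extend results of Ruzsa [12] from lattices to periodic digraphs; see [21] for an account of his argument. Related isoperimetric results are in [22, 23], and [23] also uses smoothed indicators. Our clocks are retimings in the spirit of Leiserson and Saxe [13], except that recomputation permits negative delays. For one statement, Lemma 5 is classical parallelepiped tiling [14]. Lemma 6 combines trapezoidal tiles [16] with random ball carving [15].

## 9 Conclusions

The largest dependence diamond determines the I/O cost of every irreducible uniform program up to an absolute constant. Counting stores closes the remaining gap for one-dimensional Jacobi stencils and for reversible programs whose polytope is a parallelepiped.

Two questions remain open. One is the exact constant in general, starting with `jacobi-2d`. The other is a matching upper bound for SDGs with several components, where a schedule must also decide which components to fuse.
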